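\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}

\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\X{\mathcal{X}}
\def\D{\mathcal{D}}
\def\L{\mathcal{L}}
\def\SL{\mathrm{SL}}
\def\vol{\mathrm{vol}}
\def\lb{\bar{\ell}}

\title{Two-adic Euclidean algorithms are Gaussian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a central limit theorem for the running time of gcd algorithms that are directed by the least significant bits of their input, namely the binary division algorithm of Stehl\'e and Zimmermann \cite{SZ} and the divstep algorithm of Bernstein and Yang \cite{BY}. On a random pair of integers of size at most $2^n$, the number of steps is asymptotically normal, with mean $\kappa n+O(1)$ and variance $\sigma^2n+O(\sqrt n)$. We deduce this from a coupling which shows that a random matrix model predicts the running time up to an error with exponential tails. The main tool is a high frequency bound for transfer operators, proved by a counting argument in the manner of Sarnak and Xue \cite{SX}.
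\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The algorithms of this paper act on the set of column vectors
\[
\X=\{(a,b)\in\Z^2 : a \text{ odd},\ b\text{ even}\}.
\]
Fix $u\in\{\pm1,\pm2\}$. For each $e\ge1$ fix a set $Q_e$ of representatives, of size $O(2^e)$, for the odd residue classes modulo $2^{e+1}/|u|$. A \emph{digit} is a pair $d=(e,q)$ with $q\in Q_e$. We attach to it
\[
A_d=\begin{pmatrix} q& 2^e/u\\ 2^e&0\end{pmatrix},\qquad
\ell(d)=\log_2|\det A_d|=2e-\log_2|u| .
\]
If $x=(a,b)\in\X$ and $b\neq0$, there is exactly one digit with $A_d^{-1}x\in\X$. Indeed $2^e$ has to be the power of $2$ in $b$, and $q$ has to represent $a(b/2^e)^{-1}$. A \emph{division} replaces $x$ by $A_d^{-1}x$, which does not change $\gcd(a,b)$. The algorithm divides until $b=0$.

The vectors with first digit $d$ have density $p_d=2^{-\ell(d)}$ in $\X$. Under the probability distribution $(p_d)$ the value $e$ has probability $2^{-e}$, so the mean of $\ell$ is $\lb=4-\log_2|u|$. We normalize the division by writing
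\begin{equation}\label{eq:S}
S_d=2^{\ell(d)/2}A_d^{-1}=|u|^{-1/2}\begin{pmatrix}0&1\\ u&\xi\end{pmatrix},\qquad \xi=-uq/2^e .
\end{equation}
These matrices have determinant $\pm1$ and lie in a bounded set. Let $d_1,d_2,\ldots$ be independent digits with law $(p_d)$, and let
\[
\gamma=\lim_{k\to\infty}\frac1k\,\E\log_2\|S_{d_k}\cdots S_{d_1}\|
\]
be the Lyapunov exponent. We work with algorithms that have two properties.
\begin{description}
\item[Contracting] There are $r<1$ and a norm on $\R^2$ in which $A_d^{-1}$ has operator norm at most $r^e$ for every $d=(e,q)$.
\item[Slow growth] $\gamma<0.035\,\lb$.
\end{description}

A \emph{cost} is a function $c:\mathbb N\to[0,\infty)$, not identically zero, with $c(e)=O(e)$. The total cost $C(x)$ is the sum of $c(e)$ over the divisions performed on the input $x$. We allow the final division to be charged any amount between $0$ and $c(e)$, depending on its digit.

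Let $\D\subset\R^2$ be a compact convex set with nonempty interior that contains the origin, possibly on its boundary. We write $C_n$ for the total cost of a uniformly random $x\in\X\cap2^n\D$. We compare it with the following \emph{model}. Let $X_0$ be uniform in $2^n\D$ and independent of the $d_j=(e_j,q_j)$, and put
\begin{equation}\label{eq:model}
X_j=A_{d_j}^{-1}X_{j-1},\qquad \tau=\min\{j:|X_j|\le1\},\qquad C_n^*=\sum_{1\le j<\tau}c(e_j).
\end{equation}

\begin{thm}[Main Theorem]\label{mainthm}
Suppose that the algorithm is contracting and has slow growth. There are $\alpha>0$ and $K$ such that for all large $n$, the variables $C_n$ and $C_n^*$ can be defined on one probability space with
\[
\E\exp\left(\alpha|C_n-C_n^*|\right)\le K .
\]
\end{thm}

Three algorithms are of particular interest:
\[
\begin{array}{llll}
\mathrm{(SZ)}& u=1, & Q_e=\{q\text{ odd}:|q|<2^e\}, &\lb=4,\\
\mathrm{(BY)}& u=-1,& Q_e=\{q\text{ odd}:0<q<2^{e+1}\},&\lb=4,\\
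\mathrm{(HD)}& u=-2,& Q_e=\{q\text{ odd}:0<q<2^{e}\},&\lb=3.
\end{array}
\]
The first is the algorithm of Stehl\'e and Zimmermann \cite{SZ}, also called the LSB algorithm. The other two come from the map
\begin{equation}\label{eq:divstep}
\mathrm{divstep}(\delta,f,g)=
\begin{cases}
(1-\delta,\ g,\ (g-f)/2)&\text{if $\delta>0$ and $g$ is odd},\\
(1+\delta,\ f,\ (g+(g\bmod 2)f)/2)&\text{otherwise},
\end{cases}
\end{equation}
where $f$ is odd. Bernstein and Yang \cite{BY} introduced it for modular inversion in cryptography; see also \cite{BCH}. One iterates it until $g=0$. We check in Section \ref{divsteps} that the number of iterations is the total cost of $(f,2g)$, with $c=\ell$, in (BY) if one starts from $\delta=1$, and in (HD) if one starts from $\delta=1/2$.

\begin{coro}[Main Corollary]\label{maincoro}
Consider one of \textup{(SZ)}, \textup{(BY)}, \textup{(HD)} with any cost $c$, and put
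\[
\kappa=\frac{\sum_{e\ge1}2^{-e}c(e)}{\lb/2-\gamma}.
\]
There is $\sigma>0$ such that the following hold as $n\to\infty$.
\begin{enumerate}
\item $(C_n-\kappa n)/(\sigma\sqrt n)$ converges in law to the standard Gaussian.
\item $\E\,C_n=\kappa n+O(1)$ and $\mathrm{Var}\,C_n=\sigma^2n+O(\sqrt n)$.
\item For some $\alpha>0$ and all $y>0$, $\P(|C_n-\kappa n|>y\sqrt n)\ll e^{-\alpha y^2}$.
\end{enumerate}
\end{coro}

For the number of divsteps, our bounds for $\gamma$ give $2<\kappa<2.15$ when $\delta=1$, and $2<\kappa<2.05$ when $\delta=1/2$. Both coordinates of the input are random here. We do not treat a fixed modulus $f$.

For the classical Euclidean algorithm the Gaussian law is due to Hensley \cite{Hensley}. Baladi and Vall\'ee \cite{BV} extended it to general costs and to the centered and odd algorithms, Morris \cite{Morris} found a short proof, and Kim, Lee and Lim \cite{KLL} treated imaginary quadratic fields. All of these algorithms read the leading digits of the input and are governed by expanding maps.

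The model \eqref{eq:model} goes back to Daireaux, Maume-Deschamps and Vall\'ee \cite{DMV}, which is the closest earlier work. They gave an average case analysis of (SZ) in terms of the exponent $\gamma$, whose value in that case is about $0.05$. To our knowledge, no limit law for the running time on integer inputs was known for any of the three algorithms. The method of \cite{BV} does not carry over. On the real projective line the inverse branches overlap and are not contractions, and for (BY) and (HD) every one of them is elliptic.

\subsection{Ideas of proof}

A word of digits of total length $\ell$ has probability $2^{-\ell}$ in the model, and there are about $2^{2n}$ inputs. So the digits of a random input are close to independent until the total length approaches $2n$, and no longer. But a typical run has total length $\lb n/(\lb/2-\gamma)$, which exceeds $2n$ by a positive proportion because $\gamma>0$. The algorithm uses more random bits than its input contains, and the digit sequence itself cannot be coupled to the model.

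We therefore cut the run into stages, and after each stage we remember only the current vector and the cost so far. Suppose a stage begins with a uniform lattice point in a thin sector. We show that it ends, conditionally on the cost, with nearly a mixture of uniform lattice points in sectors, and that these sectors are \emph{wider} in angle than the one we began with. The same mixture describes the model, and the argument can be repeated.

The widening is a smoothing statement for a sum of projective transformations. The normalized matrices $S_w$ are scalar multiples of integer matrices, and a divisor bound shows that they rarely cluster in $\SL_2(\R)$. Hence the sum can be replaced by an integral over the group against a function with small $L^2$ norm. Such an integral gains half a derivative on the circle. Slow growth ensures that this gain beats the distortion caused by the $S_w$.

Playing a count of group elements against the size of a representation is the method of Sarnak and Xue \cite{SX}. High frequency bounds of this kind for random walks on $\SL_2(\R)$ appear in the work of Bourgain \cite{Bourgain} and of Boutonnet, Ioana and Salehi Golsefidy \cite{BISG}, for generators near the identity. They are tied to the absolute continuity of stationary measures, for which see also \cite{Kittle} and the recent account \cite{AC}. We need an estimate at finite time, for a walk with infinite support, that survives conditioning on the cost. As with the congruence twists of \cite{OW,MOW}, the cost depends only on the word and is invisible to the high frequency argument: our bound holds for arbitrary subsets of words.

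Implied constants may depend on the algorithm, on $c$ and $\D$, and on $\epsilon$ where it occurs. The letter $\alpha$ denotes a small positive constant that may change between statements. The norm of a measure is its total variation.

\section{Bounds for transfer operators: high frequency}\label{high}

For a word $w=(d_1,\ldots,d_k)$ we put
\[
A_w=A_{d_1}\cdots A_{d_k},\quad \ell(w)=\sum_i\ell(d_i),\quad p_w=2^{-\ell(w)},\quad S_w=2^{\ell(w)/2}A_w^{-1}.
\]
The inputs whose first $k$ digits form $w$ are exactly the points of $A_w\X$. In particular these sets are disjoint for distinct words of length $k$.

We always take $k$ even, so that $S_w$ lies in $G=\SL_2(\R)$. Set
\[
L=2^{\lb k},\qquad R=L^{0.035}.
\]
A word of length $k$ is \emph{good} if
\begin{equation}\label{eq:good}
L^{0.99}\le2^{\ell(w)}\le L^{1.01}\quad\text{and}\quad\|S_w\|\le R .
\end{equation}
A set $W$ of words defines a transfer operator on finite measures on $\R^2\setminus\{0\}$ by
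\[
\L_W\mu=\sum_{w\in W}p_w\,(S_w)_*\mu .
\]
For $s\in\R$ and an arc $I$ of the circle $\R/2\pi\Z$, the \emph{sector} of \emph{height} $s$ over $I$ is
\[
\Sigma(s,I)=\{x\in\R^2:2^s\le|x|<2^{s+1},\ \arg x\in I\}.
\]
We write $m_\Sigma$ for normalized area on a sector $\Sigma$, and $k_\phi\in G$ for the rotation by $\phi$. This section proves the following.

\begin{prop}[Smoothing]\label{smoothing}
Let $W_1,W_2$ be sets of good words of length $k$, with $\ell$ constant on each. Let $|I|\ge L^{-1/4}$ and $\mu=\L_{W_2}\L_{W_1}m_{\Sigma(0,I)}$. Then
\[
\|(k_\phi)_*\mu-\mu\|\ll L^{-0.001}\qquad\text{for all }|\phi|\le L^{-0.24}.
\]
\end{prop}

\subsection{Counting nearby words}
Let $B_\rho=\{h\in G:\|h-1\|\le\rho\}$. For small $\rho$ its Haar measure is comparable to $\rho^3$.

\begin{lemma}\label{count}
Let $W$ be a set of words of length $k$, all with $2^{\ell(w)}=N$. Let $\rho\geq N^{-1/3}$ be smaller than an absolute constant, and put
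\[
H=\frac1{N\,\vol(B_\rho)}\sum_{w\in W}\mathbf 1_{S_wB_\rho}.
\]
Then $\|H\|_{L^2(G)}\ll N^\epsilon$.
\end{lemma}

\begin{proof}
If $S_wB_\rho$ meets $S_{w'}B_\rho$, then $S_{w'}^{-1}S_w=A_{w'}A_w^{-1}$ is within $O(\rho)$ of the identity. It is enough to show that this happens for $O(N^{2+\epsilon}\rho^3)$ pairs. The pairs with $w=w'$ number $|W|\le N\le N^2\rho^3$.

The set $\X$ generates the lattice $\Lambda=\Z\times2\Z$, and $\Lambda\setminus\X=2\Z^2$. So $A_w\Lambda$ is a sublattice of $\Lambda$ of index $N$, and $A_w\Lambda\cap\X=A_w\X$. It follows that $A_w\Lambda$ determines $w$.

For the rest of the proof we write matrices in a basis of $\Lambda$. A pair $w\ne w'$ as above gives an integer matrix
\[
Y=NA_{w'}A_w^{-1},\qquad \det Y=N^2,\qquad 0<\|Y-N\|\ll\rho N .
\]
Let $D$ be the gcd of its entries, a divisor of $N$. We claim that $Y$ arises from fewer than $2D$ pairs. The lattice $Y\Lambda$ contains $Dv_1$ for some basis $v_1,v_2$ of $\Lambda$, and $A_{w'}\Lambda$ contains $Y\Lambda$. A sublattice of index $N$ containing $Dv_1$ has a basis $jv_1,\ iv_1+(N/j)v_2$ with $j\mid D$ and $0\le i<j$. As $D$ is a power of $2$, there are fewer than $2D$ of these. This bounds the choices for $w'$, and $Y$ and $w'$ determine $w$.

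Next we count the matrices $Y$ with given $D$. Put $M=N/D$ and write
\[
\frac YD=\begin{pmatrix}M+y_1&y_2\\y_3&M+y_4\end{pmatrix},\qquad y_i\ll\rho M .
\]
The $y_i$ are not all zero, so $\rho M\gg1$. The determinant condition reads
\[
y_2y_3=M(y_1+y_4)+y_1y_4 ,
\]
and so $y_1+y_4\ll\rho^2M$. There are thus $O(\rho M(1+\rho^2M))$ choices of $y_1,y_4$. When the right side is nonzero, the divisor bound leaves $O(N^\epsilon)$ choices of $y_2,y_3$. When it is zero, $M+y_1$ and $M+y_4$ are powers of $2$ close to $M$. Then $y_1=y_4=0$, and there are $O(\rho M)$ choices of $y_2,y_3$. Altogether the number of pairs $w\neq w'$ is
\[
\ll N^\epsilon\sum_{D\mid N}D\left(\frac{\rho N}D+\frac{\rho^3N^2}{D^2}\right)\ll N^{2+2\epsilon}\rho^3 . \qedhere
\]
\end{proof}

\subsection{Averages over the group}
Let $v_\theta=(\cos\theta,\sin\theta)$. We use the coordinates $x=\exp(z)v_\theta$, and we identify a function $F(z,\theta)$ with the measure $F\,dz\,d\theta$. This defines $g_*F$ for $g\in G$. Note that $g_*$ preserves the $L^1$ norm and commutes with translation in $z$. We write
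\[
F_t(\theta)=\int F(z,\theta)\exp(-itz)\,dz,\qquad T_HF=\int_GH(g)\,g_*F\,dg .
\]
The Sobolev norm of order $-1/2$, on the circle or the line, is denoted by $\|\cdot\|_{-1/2}$.

\begin{lemma}\label{halfderivative}
Suppose that $H\in L^2(G)$ is supported in $\{\|g\|\le2R\}$. Then for all $t\in\R$
\[
\|(T_HF)_t\|_2\ll R\,\|H\|_2\,(1+|t|)\,\|F_t\|_{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $\varphi$ be square integrable on the circle. Extend it to $\R^2\setminus\{0\}$ as a homogeneous function of degree $-it$. With $f=F_t$ we have
\[
\int(g_*F)_t(\theta)\varphi(v_\theta)\,d\theta=\int f(\theta)\varphi(gv_\theta)\,d\theta=:J(g).
\]
By duality and Cauchy--Schwarz it suffices to prove
\begin{equation}\label{eq:global}
\int_{\|g\|\le2R}|J(g)|^2dg\ll R^2(1+|t|)^2\|f\|_{-1/2}^2\|\varphi\|_2^2 .
\end{equation}

We first prove, for a small fixed ball $B=B_{\rho_0}$, that
\begin{equation}\label{eq:local}
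\int_B|J(h)|^2dh\ll(1+|t|)^2\|f\|_{-1/2}^2\|\varphi\|_2^2 .
\end{equation}
The ball is invariant under conjugation by rotations. After a smooth partition of unity we may therefore assume that $f$ is supported in $[\pi/4,3\pi/4]$. Write
\[
h=a^{-1/2}\begin{pmatrix}a&b\\0&1\end{pmatrix}\begin{pmatrix}1&0\\ \eta&1\end{pmatrix},\qquad \tfrac12\le a\le2,\quad|b|\le1,\quad|\eta|\le\tfrac12 .
\]
Haar measure on $B$ is comparable to $da\,db\,d\eta$. The right factor sends $v_\theta$ to $\omega\cdot(y,1)$, where $\omega>0$ is smooth and $\theta\mapsto y$ is a diffeomorphism into $[-2,2]$. Hence
\[
|J(h)|=\left|\int f_\eta(y)\,\Phi(ay+b)\,dy\right|,
\]
where $f_\eta(y)=f(\theta)\omega^{-it}|d\theta/dy|$ and $\Phi(y)=\varphi(y,1)\mathbf 1_{|y|\le5}$. We have $\|\Phi\|_2\ll\|\varphi\|_2$. Multiplication by a $C^1$ function acts on the Sobolev space of order $-1/2$ with norm bounded in proportion to its $C^1$ norm, so
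\[
\|f_\eta\|_{-1/2}\ll(1+|t|)\|f\|_{-1/2}.
\]
Extending the $b$ integral to $\R$ and applying Plancherel's theorem gives
\[
\iint|J|^2\,db\,da\ll\int|\widehat\Phi(\zeta)|^2\int_{1/2}^2|\widehat{f_\eta}(-a\zeta)|^2\,da\,d\zeta .
\]
The inner integral is $O(\|f_\eta\|_{-1/2}^2)$. For $|\zeta|\ge1$ this is seen by changing variables, and for $|\zeta|\le1$ it holds because $f_\eta$ is supported in $[-2,2]$. This proves \eqref{eq:local}.

For $g_0\in G$ the function $\varphi\circ g_0$ is again homogeneous of degree $-it$. So \eqref{eq:local} bounds the integral of $|J|^2$ over $g_0B$, with $\varphi\circ g_0$ in place of $\varphi$. Each $g$ with $\|g\|\le2R$ lies in $g_0B$ for a set of $g_0$ of measure $\vol(B)$, and these have $\|g_0\|\le4R$. Finally, the set $\{\|g_0\|\le4R\}$ has measure $O(R^2)$ and is invariant under left multiplication by rotations. Averaging over the rotations gives
\[
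\int_{\|g_0\|\le4R}\int|\varphi(g_0v_\theta)|^2d\theta\,dg_0\ll R^2\|\varphi\|_2^2 ,
\]
and \eqref{eq:global} follows.
\end{proof}

\subsection{Proof of Proposition \ref{smoothing}}
We may assume that $L$ is large. The density of $m_{\Sigma(0,I)}$ is $\psi_0(z)f(\theta)$. Here $f=\mathbf 1_I/|I|$, and $\psi_0$ is a fixed compactly supported function of bounded variation. Let $\psi$ be the convolution of $\psi_0$ with a smooth probability density at scale $L^{-0.001}$, and put $F=\psi f$. Then
\begin{equation}\label{eq:data}
\|\psi-\psi_0\|_1\ll L^{-0.001},\qquad\|(1+|t|)^2\widehat\psi\|_2\ll L^{0.002},\qquad\|f\|_{-1/2}^2\ll\log L .
\end{equation}
By the first bound, it is enough to treat $\L_{W_2}\L_{W_1}F$.

\emph{Passage to the group.} For $h$ near the identity, the symmetric difference of $\Sigma(0,I)$ and $h\Sigma(0,I)$ has area $O(\|h-1\|)$. Since $F$ is an average of dilates of $m_{\Sigma(0,I)}$,
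\begin{equation}\label{eq:modulus}
\|h_*F-F\|_1\ll L^{1/4}\|h-1\| .
\end{equation}
Put $\rho=L^{-0.33}$. By \eqref{eq:good}, Lemma \ref{count} applies to $W_1$ and $W_2$. It gives functions $H_1,H_2$, supported in $\{\|g\|\le2R\}$, with $\|H_i\|_2\ll L^\epsilon$. The operator $T_i=T_{H_i}$ first averages $h_*$ over $h\in B_\rho$ and then applies $\L_{W_i}$. Write $F'=T_1F$. For $\|g\|\le2R$ and $h\in B_\rho$ we have $\|g^{-1}hg-1\|\le4R^2\rho$. So \eqref{eq:modulus} gives $\|h_*F'-F'\|_1\ll L^{1/4}R^2\rho$, and then
\begin{equation}\label{eq:replace}
\|\L_{W_2}\L_{W_1}F-T_2F'\|_1\ll L^{1/4}R^2\rho=L^{-0.01}.
\end{equation}

Let $P$ be convolution in $\theta$ with a de la Vall\'ee Poussin kernel that preserves the frequencies up to $L^{0.16}$ and has degree $O(L^{0.16})$. We split $F'=(1-P)F'+PF'$.

\emph{High frequencies.} Two applications of Lemma \ref{halfderivative} give
\begin{align*}
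\|(T_2(1-P)F')_t\|_2&\ll RL^{\epsilon}(1+|t|)L^{-0.08}\|F'_t\|_2\\
&\ll R^2L^{2\epsilon-0.08}(1+|t|)^2|\widehat\psi(t)|\,\|f\|_{-1/2}.
\end{align*}
We square this, integrate in $t$ and use \eqref{eq:data}. The function $T_2(1-P)F'$ is supported where $z\ll\log L$, so
\begin{equation}\label{eq:high}
\|T_2(1-P)F'\|_1\ll L^{0.07-0.08+0.002+3\epsilon}\ll L^{-0.007}.
\end{equation}

\emph{Low frequencies.} The functions $PF'$ and $\partial_zPF'=PT_1\partial_zF$ have bounded $L^1$ norm. Bernstein's inequality gives $\|\partial_\theta PF'\|_1\ll L^{0.16}$. The Lie algebra of $G$ acts by smooth vector fields whose coefficients depend only on $\theta$. Hence $\|h_*PF'-PF'\|_1\ll L^{0.16}\|h-1\|$ for $h$ near the identity. Taking $h=g^{-1}k_\phi g$ with $g$ in the support of $H_2$, we get
\begin{equation}\label{eq:low}
\|(k_\phi)_*T_2PF'-T_2PF'\|_1\ll L^{0.16}R^2|\phi|\le L^{-0.01}.
\end{equation}
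The Proposition follows from \eqref{eq:replace}, \eqref{eq:high} and \eqref{eq:low}. \qed

\section{Comparison with the model}\label{comparison}

In this section the algorithm is contracting and has slow growth.

\subsection{Ingredients}
The contracting property gives
\begin{equation}\label{eq:contract}
\|A_w^{-1}\|\ll r^{e_1+\cdots+e_k}
\end{equation}
for every word. Points of $\X$ have norm at least $1$, so the algorithm stops. Moreover there is $K_0$ with the following property. If $s\ge1$ and the starting point has norm at most $2^{s+1}$, then the total cost lies in $[0,K_0s]$, both for the algorithm and for the model.

If $d,d'$ have different values of $\xi$ in \eqref{eq:S}, then $S_dS_{d'}^{-1}$ and $S_{d'}^{-1}S_d$ are nontrivial lower and upper unipotent matrices. So the group generated by the $S_d$ is unbounded and preserves no finite union of lines. This allows us to use the following theorem; see \cite{LePage} and \cite[Part A, Chapters II and V]{BL}. We regard $\theta$ as a point of the projective line, and put
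\[
\mathcal P\varphi(\theta)=\sum_dp_d\,\varphi(S_d\theta),\qquad\varphi_0(\theta)=\sum_dp_d\log_2|S_dv_\theta| .
\]

\begin{thm}[Furstenberg, Le Page]\label{lepage}
We have $\gamma>0$. There is a unique $\mathcal P$-invariant probability measure $\nu$ on the projective line. It has no atoms, and $\nu(\varphi_0)=\gamma$. For every small enough H\"older exponent and every $\varphi$ in the corresponding H\"older space, $\mathcal P^j\varphi$ tends to $\nu(\varphi)$ exponentially fast in that space.
\end{thm}

In particular $\chi=\sum_{j\ge0}(\mathcal P^j\varphi_0-\gamma)$ is H\"older continuous, and
\begin{equation}\label{eq:poisson}
\varphi_0+\mathcal P\chi-\chi=\gamma .
\end{equation}

\begin{lemma}\label{goodwords}
The words of length $k$ that are not good have total probability $O(L^{-\alpha})$.
\end{lemma}

\begin{proof}
The first condition in \eqref{eq:good} fails with exponentially small probability, because $\ell$ has an exponential moment. By \eqref{eq:poisson}, the quantity $\log_2|S_wv_\theta|-\gamma k$ differs by $O(1)$ from a martingale with bounded increments. Since $\gamma<0.035\,\lb$, Azuma's inequality for two basis vectors $v_\theta$ deals with the second condition.
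\end{proof}

\subsection{One stage of the algorithm}
Call $\Sigma=\Sigma(s,I)$ \emph{admissible} if $|I|\ge2^{-s/200}$. Its area then satisfies $|\Sigma|\gg2^{1.995s}$. Let $m_\Sigma^\X$ be the uniform distribution on $\X\cap\Sigma$.

\begin{prop}\label{stage}
There are $s_0,\alpha>0$ such that the following holds for every admissible sector $\Sigma$ of height $s\ge s_0$. There are an integer $k$ and a probability measure $\pi$ on pairs $(\Sigma',c')$, where $c'\ge0$ and $\Sigma'$ is admissible of height between $0.97s$ and $0.99s$, with these two properties.
\begin{enumerate}
\item Start the model from $m_\Sigma$. The joint law of $X_{2k}$ and $\sum_{j\le2k}c(e_j)$ is within $O(2^{-\alpha s})$ of $\int m_{\Sigma'}\otimes\delta_{c'}\,d\pi$.
\item Start the algorithm from $m_\Sigma^\X$. Outside an event of probability $O(2^{-\alpha s})$ it performs more than $2k$ divisions. The joint law of the vector and the cost after $2k$ divisions is within $O(2^{-\alpha s})$ of $\int m_{\Sigma'}^\X\otimes\delta_{c'}\,d\pi$.
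\end{enumerate}
\end{prop}

\begin{proof}
Let $\Sigma=\Sigma(s,I)$, and let $k$ be the least even integer with $\lb k\ge s/50$. Then $L\asymp2^{s/50}$ and $|I|\ge L^{-1/4}$. Divide the circle into equal arcs whose length is between $\frac12L^{-0.24}$ and $L^{-0.24}$.

We can write $X_0=2^sUv_\theta$, where $\theta$ is uniform in $I$ and $U\in[1,2)$ is independent of $\theta$, with density $2U/3$. If the first $2k$ digits form the word $w$, then
\[
X_{2k}=2^{s'}Uv_{\theta'},\qquad s'=s-\tfrac12\ell(w)+\log_2|S_wv_\theta|,\qquad\theta'=\arg S_wv_\theta .
\]
Let $I'$ be the arc containing $\theta'$, and let $c'$ be the cost of $w$. We define $\pi$ to be the law of $(\Sigma(s',I'),c')$, conditioned on both halves of $w$ being good. By Lemma \ref{goodwords} the conditioning removes an event of probability $O(L^{-\alpha})$. On what remains, $s-s'$ lies between $0.92\,\lb k$ and $1.08\,\lb k$. So $0.97s\le s'\le0.99s$ once $s_0$ is large. Also $|I'|\gg2^{-0.96s/200}$, so $\Sigma(s',I')$ is admissible.

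\emph{Proof of (1).} Sort the good words of length $k$ into classes according to the multiset $\{e_1,\ldots,e_k\}$. Both $\ell$ and the cost are constant on a class. The classes correspond to partitions of integers of size $O(k)$, so there are at most $\exp(O(\sqrt k))\ll L^\epsilon$ of them.

The words with first half in a class $W_1$ and second half in a class $W_2$ contribute to the law of $X_{2k}$ a dilate of the measure $\mu$ in Proposition \ref{smoothing}. Averaging $\mu$ in the angle over each of our arcs changes it by at most
\[
2\sup_{|\phi|\le L^{-0.24}}\|(k_\phi)_*\mu-\mu\|\ll L^{-0.001}.
\]
Summing over pairs of classes, we see that the joint law in (1) changes by $O(L^{-\alpha})$ if $\theta'$ is replaced by a uniform point of $I'$. Since $U$ is independent of $(s',I',c')$, the new vector has conditional law $m_{\Sigma(s',I')}$. This proves (1).

\emph{Proof of (2).} Tile the plane by the squares $\square_y$ of side $2$ centered at the points $y\in\X$. By \emph{rounding} we mean the map that sends $\square_y$ to $y$. If a region $E$ is bounded by at most four curves of length $O(2^s)$, then
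\begin{equation}\label{eq:round}
\sum_{y\in\X}\left|\mathbf 1_E(y)-\tfrac14|E\cap\square_y|\right|\ll2^s .
\end{equation}
In particular $\#(\X\cap\Sigma)=\frac14|\Sigma|+O(2^s)$.

Fix a word $w$ with two good halves, and put $E_w=A_w^{-1}\Sigma$. The algorithm maps the inputs in $\Sigma$ that begin with $w$ bijectively onto $\X\cap E_w$. These inputs therefore give $y\in\X$ the mass
\[
\mathbf 1_{E_w}(y)/\#(\X\cap\Sigma).
\]
In the model we have $|E_w|=p_w|\Sigma|$. So after rounding, the word $w$ gives $y$ the mass
\[
p_w|E_w\cap\square_y|/|E_w|=|E_w\cap\square_y|/|\Sigma| .
\]
By \eqref{eq:contract} we can apply \eqref{eq:round} to $E_w$, and the two measures differ by $O(2^s/|\Sigma|)$. There are at most $L^{2.02}\ll2^{0.05s}$ such words, so the total difference is $O(2^{-0.9s})$. Since these words carry all but $O(L^{-\alpha})$ of the mass in the model, they do so for the algorithm too.

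Thus the joint law in (2) is exponentially close to the rounding of the joint law in (1). Rounding does not increase total variation. By \eqref{eq:round} it takes $m_{\Sigma'}$ to within $O(2^{-0.9s})$ of $m_{\Sigma'}^\X$. Finally, $m^\X_{\Sigma'}$ gives mass $O(2^{-0.9s})$ to the line $b=0$, so the algorithm is unlikely to stop after exactly $2k$ divisions.
\end{proof}

\subsection{Proof of Theorem \ref{mainthm}}
Let $\alpha_1$ be the exponent in Proposition \ref{stage}, decreased if necessary so that $\alpha_1\le1/400$. Choose $\alpha>0$ with $\exp(\alpha K_0)\le2^{\alpha_1/2}$. For two probability laws on $\R$, let $\Delta$ be the infimum of $\E\exp(\alpha|Y-Y^*|)$ over their couplings. By convexity it is attained by the monotone coupling. For an admissible sector $\Sigma$, let $\Delta(\Sigma)$ be this quantity for the total cost of the algorithm started from $m_\Sigma^\X$ and that of the model started from $m_\Sigma$.

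Let $\Sigma$ have height $s\ge s_0$. If $|X_{2k}|\ge2^{0.97s}$, then $\tau>2k$ by \eqref{eq:contract}, provided $s_0$ is large. So Proposition \ref{stage} shows that each of the two total costs has, up to $O(2^{-\alpha_1s})$ in total variation, the law of
\[
c'+(\text{the corresponding total cost started from }\Sigma'),\qquad(\Sigma',c')\sim\pi .
\]
We couple these two mixtures by using the same $(\Sigma',c')$, and then the monotone coupling for $\Sigma'$. On the exceptional event we use that both costs lie in $[0,K_0s]$. This gives
\begin{equation}\label{eq:recursion}
\Delta(\Sigma)\le\sup_{\Sigma'}\Delta(\Sigma')+O(2^{-\alpha_1s/2}),
\end{equation}
where $\Sigma'$ runs over admissible sectors of height between $0.97s$ and $0.99s$. For heights between $0.97s_0$ and $s_0$ we have $\Delta\le\exp(\alpha K_0s_0)$. The heights fall geometrically when \eqref{eq:recursion} is iterated, so the errors are summable. Hence $\Delta(\Sigma)\ll1$ for all admissible sectors of height at least $s_0$.

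It remains to cut $2^n\D$ into sectors. Divide the circle into equal arcs $I$ whose length is between $2^{-n/400}$ and twice that. Let $r_I$ be the infimum, over $\theta\in I$, of the length of the segment $2^n\D\cap\R_{\ge0}v_\theta$. Consider the sectors
\[
\Sigma(\log_2r_I-j,\,I),\qquad j\ge1,\quad\log_2r_I-j\ge n/2 .
\]
They are disjoint and admissible, and they lie in $2^n\D$. Every other point of $2^n\D$ is within $O(2^{n-n/400})$ of the boundary or of the origin. So the uniform law on $2^n\D$ is within $O(2^{-n/400})$ of the mixture of the $m_\Sigma$ weighted by area. By \eqref{eq:round}, the uniform law on $\X\cap2^n\D$ is as close to the same mixture of the $m_\Sigma^\X$. The argument that gave \eqref{eq:recursion} now bounds $\Delta$ for $C_n$ and $C_n^*$. \qed

\section{The three algorithms}

\subsection{Divsteps and digits}\label{divsteps}
Start \eqref{eq:divstep} from $(1,f,g)$ with $g\ne0$. Put $(a,b)=(f,2g)$ and write $b=2^ea'$ with $a'$ odd. The first $e-1$ steps halve $g$, and the next one leads to $(1-e,\,a',\,(a'-a)/2)$. The following $e$ steps begin with $\delta\le0$, so each adds $0$ or $a'$ to the last coordinate and halves it. After $2e$ steps in all we reach
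\[
\left(1,\ a',\ \frac{qa'-a}{2^{e+1}}\right),\qquad q\text{ odd},\quad0<q<2^{e+1}.
\]
If $b'$ is twice the last coordinate, then $(a,b)=A_d(a',b')$ for the digit $d=(e,q)$ of (BY). So a division consists of $\ell(d)=2e$ divsteps.

Starting from $\delta=1/2$, the same description holds with $e-1$ steps after the exchange. After $2e-1$ steps we reach
\[
\left(\tfrac12,\ a',\ \frac{qa'-a}{2^{e}}\right),\qquad q\text{ odd},\quad0<q<2^{e},
\]
which is a division of (HD). In both cases $g$ first vanishes during the final division. This is why we allowed that division to be charged only in part.

\subsection{The two properties}

\begin{prop}\label{verify}
The algorithms \textup{(SZ)}, \textup{(BY)} and \textup{(HD)} are contracting and have slow growth.
\end{prop}

\begin{proof}
Put $m=0$ for (SZ) and $m=1$ for the other two. Given $e$, the entry $\xi$ in \eqref{eq:S} is uniform on the midpoints of $2^e/|u|$ equal parts of $[m-1,m+1]$. We have
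\[
A_d^{-1}=2^{-e}\begin{pmatrix}1&0\\ \xi-m&1\end{pmatrix}\begin{pmatrix}0&1\\u&m\end{pmatrix}.
\]
We use the norm given by the positive definite form $|u|x^2-mxy+y^2$. The right factor multiplies this form by $|u|$. In orthonormal coordinates the left factor is a shear with parameter
\[
\frac{|\xi-m|}{\sqrt{|u|-m^2/4}}\le\frac2{\sqrt3},
\]
so its norm is at most $\sqrt3$. It is the identity for (HD) when $e=1$. In every case it follows that $A_d^{-1}$ has norm at most $(\sqrt3/2)^e$.

Next, $\E\xi=m$, and the variance of $\xi$ is
\[
\sum_{e\ge1}2^{-e}\,\frac{1-u^24^{-e}}3=\frac{7-u^2}{21}.
\]
One step of the walk $S_{d_k}\cdots S_{d_1}$ acts on the second moments $(\E x^2,\E xy,\E y^2)$ of a vector by the matrix
\[
\frac1{|u|}\begin{pmatrix}0&0&1\\0&u&m\\u^2&2um&\E\xi^2\end{pmatrix}.
\]
This matrix preserves the cone of positive semidefinite forms, so its spectral radius $z_0$ is one of its real eigenvalues. The characteristic polynomials, and the bounds they give, are as follows.
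\[
\begin{array}{lll}
\mathrm{(SZ)}&(z-1)(z^2-\frac27z-1),&z_0<1.21,\\[2pt]
\mathrm{(BY)}&z^3-\frac27z^2-\frac27z-1,&z_0<1.21,\\[2pt]
\mathrm{(HD)}&z^3+\frac37z^2-\frac47z-1,&z_0<1.05 .
\end{array}
\]
Jensen's inequality gives $\gamma\le\frac12\log_2z_0$. In the first two cases this is less than $0.138$, while $0.035\,\lb=0.14$. In the third it is less than $0.036$, while $0.035\,\lb=0.105$.
\end{proof}

\subsection{Proof of Corollary \ref{maincoro}}
By Proposition \ref{verify} we may apply Theorem \ref{mainthm}, so it remains to study the model. Let $s_j=\log_2|X_j|$, let $\theta_j$ be the direction of $X_j$, and put $\lambda=\lb/2-\gamma>0$. By \eqref{eq:poisson} and the definition of $\kappa$, both
\begin{align*}
M_j&=s_j-s_0+\lambda j+\chi(\theta_j)-\chi(\theta_0),\\
Z_j&=\sum_{i\le j}c(e_i)+\kappa\bigl(s_j-s_0+\chi(\theta_j)-\chi(\theta_0)\bigr)
\end{align*}
are martingales, with increments $O(e_j)$. We write $Z_j-Z_{j-1}=Y(d_j,\theta_{j-1})$ and
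\[
V(\theta)=\sum_dp_d\,Y(d,\theta)^2,\qquad\sigma^2=\nu(V)/\lambda .
\]
The function $V$ is H\"older continuous.

\emph{The end of the run.} By \eqref{eq:contract} we have $\tau\ll n$. For the same reason, the number of $j$ with $0<s_j\le y$ is always $O(1+y)$. If $\tau=j\geq1$ and $e_j=e$, then $0<s_{j-1}\ll e$. Since $d_j$ is independent of $s_{j-1}$, summing over $j$ gives $\P(e_\tau=e)\ll e2^{-e}$. Therefore $c(e_\tau)$ and $s_\tau$ have exponential tails, uniformly in $n$. So does $s_0-n$. Together with Theorem \ref{mainthm} this gives
\begin{equation}\label{eq:final}
C_n=\kappa n+Z_\tau+\mathcal E_n,\qquad\E\exp(\alpha|\mathcal E_n|)\ll1 .
\end{equation}

\emph{Mean and variance.} Optional stopping gives $\E Z_\tau=0$ and $\E M_\tau^2\ll n$. The second bound shows that $\E|\tau-j_0|\ll\sqrt n$, where $j_0=\lfloor n/\lambda\rfloor$. By Theorem \ref{lepage},
\[
\E Z_\tau^2=\E\sum_{0\le j<\tau}V(\theta_j)=\sum_{0\le j<j_0}\E V(\theta_j)+O(\sqrt n)=\sigma^2n+O(\sqrt n).
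\]
With \eqref{eq:final} this proves part (2).

\emph{The limit law.} We have $\E(Z_\tau-Z_{j_0})^2\ll\E|\tau-j_0|\ll\sqrt n$, so we may replace $Z_\tau$ by $Z_{j_0}$. By Theorem \ref{lepage} the variables $V(\theta_j)$ have exponentially decaying correlations. Hence their average over $j<j_0$ tends to $\nu(V)$ in probability. The Lindeberg condition holds because the increments are $O(e_j)$. The martingale central limit theorem \cite[Corollary 3.1]{HH} shows that $Z_{j_0}/\sqrt n$ tends to a centered Gaussian of variance $\sigma^2$. This proves part (1), once we know that $\sigma>0$.

\emph{Tails.} For small $|t|$ we have $\sum_dp_d\exp(tY(d,\theta))\le\exp(O(t^2))$, uniformly in $\theta$. Since $\tau\ll n$, it follows that $\E\exp(tZ_\tau)\le\exp(O(t^2n))$. As $C_n\ll n$, only $y\ll\sqrt n$ matters in part (3). In that range the claim follows from \eqref{eq:final} and Markov's inequality.

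\emph{Positivity of the variance.} Suppose that $\sigma=0$. Then $Y(d,\theta)=0$ for every digit $d$ and every $\theta$ in the support of $\nu$. The support is mapped into itself by each $S_d$ and contains two distinct directions. Summing along an arbitrary word $w$ from these two directions, we find
\begin{equation}\label{eq:degenerate}
\kappa\log_2\|S_w\|=\sum_i\beta(e_i)+O(1),\qquad\beta(e)=\kappa\left(e-\tfrac12\log_2|u|\right)-c(e).
\end{equation}
For each $e$ there is a word that uses only this value of $e$ and has an elliptic matrix. For (BY) and (HD) any single digit will do, since $S_d$ has determinant $1$ and trace in $(0,2)$. For (SZ) the matrix $S_{(e,1)}S_{(e,-1)}$ has determinant $1$ and trace $2-4^{-e}$. An elliptic matrix has bounded powers, so \eqref{eq:degenerate} forces $\beta(e)=0$ for all $e$. Since $\kappa>0$, the matrices $S_w$ are then bounded. This contradicts $\gamma>0$. \qed

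\end{document}
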